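\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title{Homogeneous non-bihomogeneous continua of least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a homogeneous, non-bihomogeneous continuum of dimension one, and a homogeneous, non-bihomogeneous Peano continuum of dimension two. Both dimensions are the least possible. More generally, a homogeneous, non-bihomogeneous continuum locally homeomorphic to the product of Menger compacta $\mu^{\alpha_1}\times\cdots\times\mu^{\alpha_k}$, $\alpha_i\ge0$, exists if and only if $k\ge2$ and not all $\alpha_i$ are zero.
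\end{abstract}

\maketitle

\section*{Introduction}

A space is \emph{homogeneous} if its homeomorphisms act transitively on it. Two points can be \emph{swapped} if some homeomorphism of the space takes each of them to the other, and the space is \emph{bihomogeneous} if any two points can be swapped. Continua are metrizable and nondegenerate. A \emph{curve} is a one-dimensional continuum, and a \emph{Peano continuum} is a locally connected one. We write $\mu^n$ for the $n$-dimensional universal Menger compactum, so that $\mu^0$ is the Cantor set and $\mu^1$ is the Menger curve. A space has \emph{local type} $(\alpha_1,\dots,\alpha_k)$ if each of its points has a neighborhood homeomorphic to $\mu^{\alpha_1}\times\cdots\times\mu^{\alpha_k}$.

The question whether a homogeneous space must be bihomogeneous is due to B.~Knaster. C.~Kuratowski \cite{Kur} found a noncompact counterexample, and D.~van~Dantzig \cite{Dan} raised the question for continua. K.~Kuperberg \cite{KuK1} answered it with a Peano continuum of dimension 7. Later work went in two directions.

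Without local connectedness, P.~Minc \cite{Minc} obtained an example from a solenoid, and K.~Kawamura \cite{Kaw} brought its dimension down to 2. A.~Clark and R.~Fokkink \cite{CF} proved that the structure group of a bihomogeneous solenoid over a closed manifold has an open abelian subgroup, which gives further examples of dimension 2. The existence of a one-dimensional example is listed as unknown in \cite{KuK2}.

Among Peano continua, K.~Kuperberg \cite{KuK2} realized the local types $(\alpha,\beta,\gamma)$ with $\alpha,\beta\ge1$ and $\gamma\ge2$, and asked about the type $(1,1,1)$. G.~Kuperberg \cite{KuG} realized the types $(\alpha,\beta)$ with $\alpha\ge1$ and $\beta\ge2$. His example of dimension 3 is the lowest-dimensional Peano example that we know of. It depends on a finite group with an element that no automorphism inverts. As he points out, his bundle becomes bihomogeneous when both factors are Menger curves.

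Here we settle the question for every local type: a homogeneous, non-bihomogeneous continuum of type $(\alpha_1,\dots,\alpha_k)$ exists exactly when $k\ge2$ and $\alpha_1+\cdots+\alpha_k\ge1$. The type $(1,0)$ gives a curve, the type $(1,1)$ gives a Peano continuum of dimension 2, and the type $(1,1,1)$ answers Question 2 of \cite{KuK2}. In these three examples there are arbitrarily close points that cannot be swapped. No Peano example of dimension 1 exists, by a theorem of R.~D.~Anderson \cite{An2}.

The curve is obtained by carrying the argument of Clark and Fokkink over to solenoids whose base is the Menger curve. For the type $(1,1)$ we use G.~Kuperberg's algebraic obstruction, but twist the product by an infinite group. The fibers in one direction are then noncompact, so a homeomorphism cannot interchange the two directions. The difficulty is to retain homogeneity. It is overcome in Section 4, where we construct a free action of a Cantor group on $\mu^1$ that commutes with a transitive group of homeomorphisms.

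\section{Menger manifolds and coverings}

A \emph{$\mu^n$-manifold} is a metrizable space of local type $(n)$. A map between compacta is \emph{monotone} if it is onto and its point inverses are connected. The preimage of every connected set under such a map is connected. The distance between two maps is the supremum distance. We use the following published results.

\begin{enumerate}
\item[(A)] \cite{An1,An2,Bes} For $n\ge1$, $\mu^n$ is an $n$-dimensional Peano continuum containing an $n$-cube. It is simply connected if $n\ge2$. Each point of a $\mu^n$-manifold has arbitrarily small neighborhoods homeomorphic to $\mu^n$. These manifolds are \emph{strongly locally homogeneous}: given a neighborhood $U$ of a point $x$, every point sufficiently close to $x$ is the image of $x$ under a homeomorphism that is the identity outside $U$. Every compact connected $\mu^1$-manifold is homeomorphic to $\mu^1$.

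\item[(B)] \cite{Bes}; see also \cite[Section 2]{KuG}. For $n\ge2$, every finitely presented group is the fundamental group of a compact connected $\mu^n$-manifold.

\item[(C)] \cite{Wil} Every Peano continuum is the image of $\mu^1$ under a monotone map.

\item[(D)] \cite[Theorem 6.1]{PS} If $f$ and $f'$ are monotone maps of $\mu^1$ onto the same Peano continuum and $\epsilon>0$, then $d(fu,f')<\epsilon$ for some homeomorphism $u$ of $\mu^1$. In particular, a monotone map $\mu^1\to\mu^1$ is a uniform limit of homeomorphisms.

\item[(E)] \cite[Lemma 1]{KuK2}, extending \cite{KKT}. Let $P=\mu^{\alpha_1}\times\cdots\times\mu^{\alpha_k}$ with all $\alpha_i\ge1$, and let $U_1\times\cdots\times U_k$ be a connected open subset of $P$. Every open embedding of this set into $P$ has the form
\[
(x_1,\dots,x_k)\mapsto\bigl(h_1(x_{\tau(1)}),\dots,h_k(x_{\tau(k)})\bigr),
\]
where $\tau$ is a permutation and the $h_i$ are embeddings.
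\end{enumerate}

\begin{definition}
Let $\Gamma$ be a discrete group and $M$ a Peano continuum. A \emph{$\Gamma$-covering} of $M$ is a connected space $\tM$ with an action of $\Gamma$ such that $\tM/\Gamma=M$ and every point of $\tM$ has a neighborhood $U$ whose translates $gU$, $g\in\Gamma$, are pairwise disjoint.
\end{definition}

Such a space $\tM$ is path connected. If $M$ is a $\mu^n$-manifold, so is $\tM$.

\begin{lemma}\label{cover}
Let $\Gamma$ be generated by two elements and let $n\ge1$. Some compact connected $\mu^n$-manifold $M$ has a $\Gamma$-covering $\tM$. If $n\ge2$ and $\Gamma$ is finite, $\tM$ can be chosen not simply connected.
\end{lemma}

\begin{proof}
For $n\ge2$, use (B) to choose $M$ with free fundamental group of rank two, and take the covering that corresponds to the kernel of an epimorphism onto $\Gamma$. This kernel is nontrivial if $\Gamma$ is finite.

For $n=1$, the Cayley graph $E$ of $\Gamma$ is a $\Gamma$-covering of a wedge of two circles. Pull it back by a monotone map of $M=\mu^1$ onto the wedge. The pullback is connected, since its projection onto $E$ is a closed map with connected point inverses.
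\end{proof}

\begin{lemma}\label{move}
Let $\tM$ be a $\Gamma$-covering of a $\mu^n$-manifold $M$. Let $V\subset\tM$ be a connected open set, any two translates of which are equal or disjoint. For all $x,y\in V$ there is an equivariant homeomorphism of $\tM$ that takes $x$ to $y$, preserves each translate of $V$, and is the identity outside the union of the translates.
\end{lemma}

\begin{proof}
The equivariant homeomorphisms with the last two properties form a group $H$. Given $x\in V$, choose an open neighborhood $U\subset V$ of $x$ with pairwise disjoint translates. A homeomorphism of $M$ supported in a compact subset of the image of $U$ can be copied to every translate of $U$, which gives an element of $H$. By strong local homogeneity the orbits of $H$ in $V$ are open. Since $V$ is connected, it is a single orbit.
\end{proof}

\section{Twisted products}

Let $\tM$ be a $\Gamma$-covering of a Peano continuum $M$, and let $\Gamma$ act on a compactum $T$. The \emph{twisted product} $\tM\times_\Gamma T$ is the orbit space of the diagonal action on $\tM\times T$. The class of $(m,t)$ is denoted by $[m,t]$; thus $[gm,gt]=[m,t]$. The quotient map is a covering map. The natural projection $\pi:\tM\times_\Gamma T\to M$ is a locally trivial bundle with fiber $T$, so the twisted product is a compactum.

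The images of the sets $\{m\}\times T$ are the \emph{vertical fibers}, and the images of the sets $\tM\times\{t\}$ are the \emph{horizontal fibers}. A \emph{horizontal path} is a path $s\mapsto[\gamma(s),t]$, where $\gamma$ is a path in $\tM$. By unique path lifting, a horizontal path is determined by its initial point and its projection to $M$.

\begin{definition}
The space $T$ is \emph{$\Gamma$-homogeneous} if the homeomorphisms of $T$ that commute with $\Gamma$ act transitively.
\end{definition}

\begin{lemma}\label{homog}
If $M$ is a Menger manifold and $T$ is $\Gamma$-homogeneous, then $\tM\times_\Gamma T$ is homogeneous.
\end{lemma}

\begin{proof}
By Lemma \ref{move} with $V=\tM$, the equivariant homeomorphisms of $\tM$ act transitively. If $u$ and $v$ are equivariant homeomorphisms of $\tM$ and $T$, then $[m,t]\mapsto[u(m),v(t)]$ is a homeomorphism.
\end{proof}

We now fix the groups. Let $G$ be the group of affine maps $x\mapsto2^ix+r$ of $\Z[\frac12]$, where $i\in\Z$ and $r\in\Z[\frac12]$. This is the Baumslag--Solitar group generated by
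\[
a(x)=x+1,\qquad b(x)=2x.
\]
For odd $q\ge3$, reduction modulo $q$ maps $G$ onto a finite group $G_q$ of affine maps of $\Z/q$, whose generators we again call $a$ and $b$. The group $G_7$ is the group of order 21 used in \cite{KuG}. A nonzero dyadic rational is nonzero modulo every large odd $q$. Hence $G$ embeds in the compact group
\[
\Pi=G_3\times G_5\times G_7\times G_9\times\cdots,
\]
and we regard it as a subgroup of $\Pi$. Note that $b^{n!}\to1$ in $\Pi$ as $n\to\infty$.

\begin{lemma}\label{group}
No automorphism of $G$ takes $b^i$ to $b^{-i}$ for an $i\ge1$, and no automorphism of $G_7$ takes $b$ to $b^{-1}$. No subgroup of finite index in $G$ is abelian.
\end{lemma}

\begin{proof}
In either group, let $A$ be the subgroup of translations. The quotient by $A$ is cyclic, and $bcb^{-1}c^{-1}=c$ for $c\in A$. So $A$ is the commutator subgroup, and every automorphism $\phi$ takes $a$ to the translation by some $r\ne0$. Suppose that $\phi(b^i)=b^{-i}$. Applying $\phi$ to the relation $b^iab^{-i}=a^{2^i}$ gives $2^{-i}r=2^ir$, or $(4^i-1)r=0$. This is impossible in $\Z[\frac12]$, and for $i=1$ it is impossible in $\Z/7$.

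A subgroup of finite index in $G$ contains $a^i$ and $b^i$ for some $i\ge1$, and these do not commute.
\end{proof}

\section{Solenoids over Menger manifolds}

Let $K$ be the closure of $G$ in $\Pi$. It is an infinite, compact, zero-dimensional, metrizable group, hence a Cantor set. Its open subgroups form a countable base at the identity. Let $G$ act on $K$ by left translations. These commute with the right translations, so $K$ is $G$-homogeneous.

Throughout this section, $\tM$ is a $G$-covering of an arbitrary Peano continuum $M$, $m_0$ is a point of $\tM$, and
\[
S=\tM\times_GK.
\]
The horizontal fibers of $S$ are dense because $G$ is dense in $K$. Hence $S$ is a continuum. Paths in $S$ lift to $\tM\times K$, so the horizontal fibers are the path components of $S$. Thus $[m,c]$ and $[m',c']$ lie in the same path component if and only if $Gc=Gc'$.

Homogeneous curves that fiber over $\mu^1$ with Cantor set fibers go back to J.~H.~Case \cite{Case}; see also \cite{MR}. The next two lemmas follow the argument that Clark and Fokkink \cite{CF} gave for a closed manifold $M$. They use that $M$ is an ANR, so we prove the first lemma differently.

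\begin{lemma}\label{germ}
Let $h$ be a homeomorphism of $S$ with $h[m_0,1]=[m_0,z]$. There are an open subgroup $L$ of $K$ and a continuous homomorphism $\phi:L\to K$ such that $\phi(G\cap L)\subset G$ and, for each $l\in L$, the point $h[m_0,l]$ lies in the path component of $[m_0,\phi(l)z]$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that every open subset of $M$ of diameter less than $3\epsilon$ is evenly covered by $\tM$. Choose $\delta>0$ so that any two points of $M$ at distance less than $\delta$ lie in a connected open set of diameter less than $\epsilon$. Call $x,x'\in S$ \emph{near} if $d(\pi x,\pi x')<\delta$.

For near points $x,x'$, take such an open set $U$ containing $\pi x$ and $\pi x'$. Write $x=[m,c]$ and $x'=[m',c']$ with $m,m'$ in one sheet over $U$, and put
\[
\Delta(x,x')=c^{-1}c'\in K.
\]
A change of sheet multiplies $c$ and $c'$ on the left by the same element of $G$, and so does not affect $\Delta$. Nor does a change of $U$, because the union of two choices is connected and evenly covered. The same $U$ serves for all pairs close to $(x,x')$, so $\Delta$ is continuous. If $x,x',x''$ are pairwise near, we can compute in one sheet over the union of three such sets, and we get
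\begin{equation}\label{cocycle}
\Delta(x,x'')=\Delta(x,x')\,\Delta(x',x'').
\end{equation}

The group $K$ acts continuously on $S$ on the right by $[m,c]\,l=[m,cl]$. By compactness there is an open subgroup $L$ such that $h(x)$ and $h(xl)$ are near for all $x\in S$ and $l\in L$. For fixed $l$, the map $x\mapsto\Delta(h(x),h(xl))$ sends the continuum $S$ into a Cantor set, so it has a constant value $\psi(l)$. The function $\psi:L\to K$ is continuous. It is a homomorphism by \eqref{cocycle}, applied to $h(x)$, $h(xl)$, $h(xll')$.

Put $\phi(l)=z\psi(l)z^{-1}$. Taking $x=[m_0,1]$, we see that
\[
h[m_0,l]=[m',z\psi(l)]=[m',\phi(l)z]
\]
for some $m'\in\tM$. If $l\in G\cap L$, then $[m_0,l]$ and $[m_0,1]$ lie in one path component, and so do their images. Hence $G\phi(l)z=Gz$, that is, $\phi(l)\in G$.
\end{proof}

\begin{lemma}\label{baire}
The set of all $z\in K$ for which $[m_0,1]$ and $[m_0,z]$ can be swapped is of the first category in $K$.
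\end{lemma}

\begin{proof}
If $L$ is an open subgroup of $K$, then $G\cap L$ is dense in $L$. It has finite index in $G$, so it is finitely generated. Therefore only countably many pairs $(L,\phi)$ can occur in Lemma \ref{germ}.

Suppose that $h$ swaps $[m_0,1]$ and $[m_0,z]$, and let $(L,\phi)$ be given by that lemma. Since $K=GL$, we can write $z=gl$ with $g\in G$ and $l\in L$. The points $[m_0,z]$ and $[m_0,l]$ lie in one path component. Applying $h$, we find that so do $[m_0,1]$ and $[m_0,\phi(l)z]$. Hence $\phi(l)z\in G$, and $z$ belongs to one of the countably many closed sets
\[
D(L,\phi,g,g')=\{w\in gL:\ \phi(g^{-1}w)\,w=g'\},\qquad g,g'\in G.
\]

It remains to show that these sets have empty interior. Otherwise one of them contains a coset $wL'$ of an open subgroup $L'\subset L$. For every $l\in L'$ we then have
\[
\phi(g^{-1}w)\,\phi(l)\,wl=g'=\phi(g^{-1}w)\,w,
\]
whence $l^{-1}=w^{-1}\phi(l)w$. Thus inversion is a homomorphism on $L'$, and $L'$ is abelian. But $G\cap L'$ has finite index in $G$, contrary to Lemma \ref{group}.
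\end{proof}

\section{A Cantor group acting on the Menger curve}

Free actions of Cantor groups on $\mu^1$ were found by Anderson \cite{An3}; see also \cite{Dr}. We need an action for which the equivariant homeomorphisms are transitive.

Let $F_1,F_2,\dots$ be finite groups. Put $\Gamma_j=F_1\times\cdots\times F_j$, and let $\Gamma_0$ be trivial. Let $E_j$ be a finite connected graph on which $F_j$ acts freely, for instance a Cayley graph. We define inductively copies $N_j$ of $\mu^1$ with free actions of $\Gamma_j$, starting with $N_0=\mu^1$.

Given $N_{j-1}$, the group $\Gamma_j=\Gamma_{j-1}\times F_j$ acts freely on $Z_j=N_{j-1}\times E_j$. The orbit space $\bar Z_j$ is a Peano continuum. Denote the orbit of $z\in Z_j$ by $\bar z$. By (C) there is a monotone map $f_j:\mu^1\to\bar Z_j$. Put
\[
N_j=\{(z,v)\in Z_j\times\mu^1:\ \bar z=f_j(v)\},
\]
with $\Gamma_j$ acting on the first coordinate. The projection $N_j\to Z_j$ is monotone, so $N_j$ is connected. The other projection makes $N_j$ a $\Gamma_j$-covering of $\mu^1$. By (A), $N_j$ is homeomorphic to $\mu^1$. The composition
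\[
p_j:N_j\to Z_j\to N_{j-1}
\]
is monotone, and it is equivariant with respect to the projection $\Gamma_j\to\Gamma_{j-1}$. We give $N_j$ and $E_j$ invariant metrics, $Z_j$ the maximum metric, and $\bar Z_j$ the metric $d(\bar z,\bar z')=\min_g d(z,gz')$.

\begin{lemma}\label{lift}
Let $h$ be an equivariant homeomorphism of $N_{j-1}$, let $x,y\in N_j$ satisfy $hp_j(x)=p_j(y)$, and let $\epsilon>0$. There is an equivariant homeomorphism $h'$ of $N_j$ such that $h'(x)=y$ and $d(p_jh',hp_j)<\epsilon$.
\end{lemma}

\begin{proof}
Write $p=p_j$ and $f=f_j$. Choose a connected open neighborhood $U$ of $p(y)$, of diameter less than $\epsilon/2$, whose translates under $\Gamma_{j-1}$ are pairwise disjoint. Choose a positive $\eta<\epsilon/2$ such that $U$ contains the $\eta$-ball about $p(y)$, and such that $d(z,gz)>2\eta$ for all $z\in Z_j$ and all $g\ne1$ in $\Gamma_j$.

The homeomorphism $H=h\times\mathrm{id}$ of $Z_j$ is equivariant, so it induces a homeomorphism $\bar H$ of $\bar Z_j$. The maps $f$ and $\bar Hf$ are monotone. By (D) there is a homeomorphism $\bar u$ of $\mu^1$ with $d(f\bar u,\bar Hf)<\eta$.

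For $(z,v)\in N_j$, the orbit $f\bar u(v)$ contains exactly one point $z'$ with $d(z',Hz)\le\eta$, and for this point the inequality is strict. Define $u(z,v)=(z',\bar u(v))$. The map $u:N_j\to N_j$ has a closed graph, so it is continuous. It is equivariant by the uniqueness of $z'$. It induces the bijection $\bar u$ on orbits, and the action is free, so $u$ is a homeomorphism. Moreover,
\[
d(pu,hp)<\eta .
\]

In particular, $u(x)$ and $y$ both lie in the open set $V=p^{-1}(U)$. This set is connected because $p$ is monotone, and any two of its translates are equal or disjoint. Let $w$ be a homeomorphism given by Lemma \ref{move} that takes $u(x)$ to $y$. Since $w$ preserves each translate of $V$ and fixes all other points, $d(pw,p)<\epsilon/2$. Put $h'=wu$.
\end{proof}

\begin{lemma}\label{action}
Every countable product $\prod_jF_j$ of finite groups has a continuous free action on $\mu^1$ whose equivariant homeomorphisms act transitively.
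\end{lemma}

\begin{proof}
Let $N=\varprojlim(N_j,p_j)$. By (D), each bonding map is a uniform limit of homeomorphisms. By M.~Brown's theorem \cite{Br}, an inverse sequence of copies of a compactum with such bonding maps has a limit homeomorphic to that compactum. So $N$ is a Menger curve. The group $\prod F_j$ acts continuously on $N$, coordinate by coordinate. The action is free, because an element other than the identity has a nontrivial image in some $\Gamma_j$.

Let $p_{ij}:N_j\to N_i$, $i\le j$, and $P_j:N\to N_j$ be the projections. Fix points $x=(x_j)$ and $y=(y_j)$ of $N$. We choose equivariant homeomorphisms $h_j$ of $N_j$ with $h_j(x_j)=y_j$ and pass to a limit, in the manner of \cite{Mio}. The homeomorphism $h_0$ exists because $\mu^1$ is homogeneous. Once $h_j$ is chosen, take $\delta_j>0$ such that for $v,v'\in N_j$ and $i\le j$,
\begin{equation}\label{modulus}
d(v,v')\le\delta_j\quad\Longrightarrow\quad
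d\bigl(p_{ij}h_j^{\pm1}(v),\,p_{ij}h_j^{\pm1}(v')\bigr)\le2^{-j}.
\end{equation}
Then use Lemma \ref{lift} to choose $h_{j+1}$, with $p_{j+1}h_{j+1}$ so close to $h_jp_{j+1}$ that
\begin{equation}\label{cauchy}
d\bigl(p_{i,j+1}h_{j+1}^{\pm1},\ p_{ij}h_j^{\pm1}p_{j+1}\bigr)\le2^{-j-1}\delta_i
\qquad(i\le j).
\end{equation}
For the plus sign this is possible by the uniform continuity of $p_{ij}$. For the minus sign, composition with $h_{j+1}$ on the right shows that the left side is the distance between $p_{ij}h_j^{-1}(h_jp_{j+1})$ and $p_{ij}h_j^{-1}(p_{j+1}h_{j+1})$. So the uniform continuity of $p_{ij}h_j^{-1}$ applies.

By \eqref{cauchy}, for each $i$ the maps $p_{ij}h_j^{\pm1}P_j$ converge uniformly as $j\to\infty$. The limits are compatible with the bonding maps. They define equivariant maps $h^+,h^-:N\to N$ such that $h^+(x)=y$ and
\[
d\bigl(P_jh^{\pm},\,h_j^{\pm1}P_j\bigr)\le\delta_j\qquad\text{for all }j.
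\]
By \eqref{modulus}, $d(p_{ij}h_j^{-1}P_jh^+,P_i)\le2^{-j}$ for $i\le j$. Letting $j\to\infty$ gives $P_ih^-h^+=P_i$ for every $i$, so $h^-h^+$ is the identity. In the same way $h^+h^-$ is the identity. Hence $h^+$ is an equivariant homeomorphism taking $x$ to $y$.
\end{proof}

\section{Horizontal and vertical fibers}

Let $k\ge2$ and $\alpha_1,\dots,\alpha_k\ge1$. After reordering, either $\alpha_2=1$ or all $\alpha_i\ge2$. We choose a group $\Gamma$, a $\Gamma$-covering $\tM$ of a compact connected $\mu^{\alpha_1}$-manifold $M$, and a compact connected $\mu^{\alpha_2}$-manifold $N$ with a free action of $\Gamma$, as follows.

\begin{enumerate}
\item[(I)] If $\alpha_2=1$, let $\Gamma=G$ and take $\tM$ from Lemma \ref{cover}. Let $N=\mu^1$, with the action of $\Pi$ given by Lemma \ref{action} restricted to $G$.
\item[(II)] If all $\alpha_i\ge2$, let $\Gamma=G_7$ and take $\tM$ from Lemma \ref{cover}, not simply connected. Let $N$ be the universal covering of a compact connected $\mu^{\alpha_2}$-manifold with fundamental group $G_7$.
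\end{enumerate}

Case (II) is a variant of the construction in \cite{KuG}, and it is included to complete the range of exponents. In both cases $N$ is $\Gamma$-homogeneous, by Lemma \ref{action} and Lemma \ref{move} respectively. Put
\[
T=N\times\mu^{\alpha_3}\times\cdots\times\mu^{\alpha_k},\qquad X=\tM\times_\Gamma T,
\]
where $\Gamma$ acts on $T$ through its first factor. This action is free, and $T$ is $\Gamma$-homogeneous. So $X$ is a Peano continuum of local type $(\alpha_1,\dots,\alpha_k)$, and it is homogeneous by Lemma \ref{homog}.

\begin{lemma}\label{fibers}
Every homeomorphism $h$ of $X$ takes horizontal paths to horizontal paths and vertical fibers onto vertical fibers.
\end{lemma}

\begin{proof}
The space $X$ is covered by the product $X_1\times\cdots\times X_k$, where $X_1=\tM$, $X_2=N$, and $X_i=\mu^{\alpha_i}$ for $i\ge3$. The covering transformations act on each factor separately. An \emph{$i$-path} in $X$ is the image of a path along which only the $i$-th coordinate varies. An \emph{$i$-leaf} is a class of points that can be joined by $i$-paths. Thus the 1-paths are the horizontal paths, and the 1-leaves are the horizontal fibers. For $i\ge2$, each $i$-leaf is a copy of $X_i$ in a vertical fiber.

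Near any point, $h$ lifts to an open embedding between small product neighborhoods, and (E) applies to the lift. The resulting permutation of the coordinates is unique and does not depend on the choice of the lift. It is locally constant on $X$, hence constant. Therefore there is a permutation $\sigma$ such that $h$ takes $i$-paths to $\sigma(i)$-paths and $h^{-1}$ takes $\sigma(i)$-paths to $i$-paths. In particular, $h$ maps $i$-leaves onto $\sigma(i)$-leaves.

We claim that $\sigma(1)=1$. In case (I), the horizontal fiber through $[m,t]$ meets the vertical fiber through this point in a copy of the orbit $Gt\subset T$. The orbit is countable. It has no isolated points, since the action is free and $b^{n!}\to1$ in $\Pi$. Hence it is not compact. So the 1-leaves are not compact, while all other leaves are. In case (II), $\tM$ is compact and $\Gamma$ acts freely on $T$, so the 1-leaves are homeomorphic to $\tM$. They are not simply connected, while all other leaves are. This proves the claim.

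Finally, two points lie in one vertical fiber exactly when they can be joined by a finite chain of $i$-paths with $i\ge2$. Both $h$ and $h^{-1}$ preserve this relation.
\end{proof}

\begin{lemma}\label{noswap}
If the points $[m,t]$ and $[m,gt]$ of $X$ can be swapped, where $g\in\Gamma$, then some automorphism of $\Gamma$ takes $g$ to $g^{-1}$.
\end{lemma}

\begin{proof}
Let $h$ swap the two points. By Lemma \ref{fibers}, $h$ induces a homeomorphism $\bar h$ of $M$, and it preserves the vertical fiber that contains the two points. Define a homeomorphism $\theta$ of $T$ by $h[m,t']=[m,\theta(t')]$.

Given $c\in\Gamma$, take a path $\gamma$ in $\tM$ from $m$ to $c^{-1}m$. Its projection to $M$ is a loop. The image of this loop under $\bar h$ lifts to a path $\gamma'$ from $m$ to $(c')^{-1}m$, for some $c'\in\Gamma$. For every $t'\in T$, the image under $h$ of the horizontal path $[\gamma(s),t']$ is horizontal. It has the same initial point and the same projection as $[\gamma'(s),\theta(t')]$, so the two paths coincide. Comparing their terminal points gives
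\[
\theta(ct')=c'\theta(t')\qquad\text{for all }t'\in T.
\]
Thus $\theta\Gamma\theta^{-1}\subset\Gamma$, and the same argument for $h^{-1}$ gives equality. Hence $\phi(c)=\theta c\theta^{-1}$ defines an automorphism of $\Gamma$.

Since $\theta(t)=gt$ and $\theta(gt)=t$, we have $t=\phi(g)\theta(t)=\phi(g)gt$. The action is free, so $\phi(g)=g^{-1}$.
\end{proof}

\begin{theorem}
Let $k\ge1$ and $\alpha_1,\dots,\alpha_k\ge0$ be integers. A homogeneous, non-bihomogeneous continuum of local type $(\alpha_1,\dots,\alpha_k)$ exists if and only if $k\ge2$ and $\alpha_1+\cdots+\alpha_k\ge1$. If in addition some $\alpha_i\le1$, the continuum can be chosen so that each of its points is a limit of points with which it cannot be swapped.
\end{theorem}

\begin{proof}
Assume that $k\ge2$ and that not all $\alpha_i$ are zero.

Suppose first that some $\alpha_i$ is zero. Reorder the exponents so that $\alpha_1\ge1$. Let $\tM$ be a $G$-covering of a $\mu^{\alpha_1}$-manifold $M$, as in Lemma \ref{cover}. Let $Y$ be the product of the remaining factors of positive dimension, or a point if there are none. Then $\tM\times Y$ is a $G$-covering of the Peano continuum $M\times Y$. The continuum
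\[
S=(\tM\times Y)\times_GK=(\tM\times_GK)\times Y
\]
has the required local type, because a finite product of Cantor sets is a Cantor set. It is homogeneous by Lemma \ref{homog} and the homogeneity of $Y$. By Lemma \ref{baire} and the Baire theorem, the point $[m_0,1]$ is a limit of points with which it cannot be swapped. By homogeneity, so is every point.

If all $\alpha_i\ge1$, take the homogeneous continuum $X$ of this section. By Lemmas \ref{group} and \ref{noswap}, the points $[m,t]$ and $[m,bt]$ cannot be swapped. In case (I), $[m,t]$ cannot be swapped with any of the points $[m,b^{n!}t]$, and these converge to $[m,t]$.

Conversely, if all $\alpha_i$ are zero, a space of the given type is zero-dimensional and is not a continuum. If $k=1$ and $\alpha_1\ge1$, a homogeneous continuum $M$ of the given type is a Menger manifold. It has no cut points, since every continuum has a non-cut point. By Lemma \ref{move} for the trivial group, the homeomorphisms fixing any one point of $M$ act transitively on the other points. Given distinct points $p$ and $q$, choose a third point $r$. Move $p$ to $r$ keeping $q$ fixed, then $q$ to $p$ keeping $r$ fixed, then $r$ to $q$ keeping $p$ fixed. The composition swaps $p$ and $q$.
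\end{proof}

\begin{corollary}
There are homogeneous, non-bihomogeneous continua of every finite dimension $n\ge1$. A homogeneous, non-bihomogeneous Peano continuum of finite dimension $n$ exists if and only if $n\ge2$.
\end{corollary}

\begin{proof}
A continuum of local type $(\alpha_1,\dots,\alpha_k)$ has dimension $\alpha_1+\cdots+\alpha_k$, by the product inequality and because it contains a cube of this dimension. It is locally connected if all $\alpha_i\ge1$. The types $(n,0)$ and $(n-1,1)$ therefore give the examples. By Anderson's theorem \cite{An2}, the only homogeneous Peano curves are the circle and $\mu^1$. The circle is bihomogeneous, and so is $\mu^1$ by the Theorem.
\end{proof}

\begin{remark}
The two extremal examples are closely related. Both are built from one $G$-covering $\tM$ of the Menger curve. In the Peano continuum $\tM\times_G\mu^1$, the closure of each horizontal fiber is a copy of the curve $\tM\times_GK$.
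\end{remark}

Our curve has uncountably many arc components. J.~R.~Prajs \cite{Pr} constructed a homogeneous curve that is arcwise connected but not locally connected, so Anderson's theorem does not decide the first question below. We leave both questions open.

\begin{question}
Is every arcwise connected homogeneous curve bihomogeneous?
\end{question}

\begin{question}
Is there a homogeneous continuum in which no two distinct points can be swapped?
\end{question}

\begin{thebibliography}{KuK2}

\bibitem[An1]{An1} R.~D.~Anderson, \emph{A characterization of the universal curve and a proof of its homogeneity}, Ann. of Math. 67 (1958), 313--324.

\bibitem[An2]{An2} R.~D.~Anderson, \emph{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. 68 (1958), 1--16.

\bibitem[An3]{An3} R.~D.~Anderson, \emph{Zero-dimensional compact groups of homeomorphisms}, Pacific J. Math. 7 (1957), 797--810.

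\bibitem[Bes]{Bes} M.~Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. 71 (1988), no.~380.

\bibitem[Br]{Br} M.~Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. 11 (1960), 478--483.

\bibitem[Case]{Case} J.~H.~Case, \emph{Another 1-dimensional homogeneous continuum which contains an arc}, Pacific J. Math. 11 (1961), 455--469.

\bibitem[CF]{CF} A.~Clark and R.~Fokkink, \emph{Bihomogeneity of solenoids}, Algebr. Geom. Topol. 2 (2002), 1--9.

\bibitem[Dan]{Dan} D.~van~Dantzig, \emph{\"Uber topologisch homogene Kontinua}, Fund. Math. 15 (1930), 102--125.

\bibitem[Dr]{Dr} A.~N.~Dranishnikov, \emph{On free actions of zero-dimensional compact groups}, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988).

\bibitem[Kaw]{Kaw} K.~Kawamura, \emph{On a construction of homogeneous, non-bihomogeneous continua of P.~Minc}, Topology Proc. 19 (1994).

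\bibitem[KKT]{KKT} K.~Kuperberg, W.~Kuperberg, and W.~R.~R.~Transue, \emph{On the 2-homogeneity of Cartesian products}, Fund. Math. 110 (1980), 131--134.

\bibitem[KuG]{KuG} G.~Kuperberg, \emph{Another homogeneous, non-bihomogeneous Peano continuum}, Bull. Polish Acad. Sci. Math. 44 (1996); arXiv:math/9712206.

\bibitem[KuK1]{KuK1} K.~Kuperberg, \emph{On the bihomogeneity problem of Knaster}, Trans. Amer. Math. Soc. 321 (1990), 129--143.

\bibitem[KuK2]{KuK2} K.~Kuperberg, \emph{Bihomogeneity and Menger manifolds}, Topology Appl. 84 (1998); arXiv:math/9804085.

\bibitem[Kur]{Kur} C.~Kuratowski, \emph{Un probl\`eme sur les ensembles homog\`enes}, Fund. Math. 3 (1922), 14--19.

\bibitem[Minc]{Minc} P.~Minc, \emph{Solenoids and bihomogeneity}, in: Continua with the Houston Problem Book, Marcel Dekker, 1995.

\bibitem[Mio]{Mio} J.~Mioduszewski, \emph{Mappings of inverse limits}, Colloq. Math. 10 (1963), 39--44.

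\bibitem[MR]{MR} P.~Minc and J.~T.~Rogers, Jr., \emph{Some new examples of homogeneous curves}, Topology Proc. 10 (1985).

\bibitem[Pr]{Pr} J.~R.~Prajs, \emph{A homogeneous arcwise connected non-locally-connected curve}, Amer. J. Math. 124 (2002), 649--675.

\bibitem[PS]{PS} A.~Panagiotopoulos and S.~Solecki, \emph{A combinatorial model for the Menger curve}, J. Topol. Anal. 14 (2022); arXiv:1803.02516.

\bibitem[Wil]{Wil} D.~C.~Wilson, \emph{Open mappings of the universal curve onto continuous curves}, Trans. Amer. Math. Soc. 168 (1972), 497--515.

\end{thebibliography}

\end{document}
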